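\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{examples}[equation]{Examples}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.} \emph{#2}\par\nopagebreak\smallskip}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\FF}{\mathrm{F}}
\newcommand{\cO}{\mathcal{O}}
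\newcommand{\cH}{\mathcal{H}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}
\title[Extension and vanishing theorems for differential forms]{Extension and vanishing theorems for differential forms\\ on excellent schemes and rigid analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a quasi-excellent scheme of equal characteristic zero with rational singularities, differential forms on the regular locus extend to every resolution. When the singularities are normal and Du Bois, they extend with logarithmic poles. This applies to K\"ahler differentials over any subfield, and to the continuous differentials of complete local rings and affinoid algebras. For varieties and complex analytic spaces, such theorems are due to Greb--Kebekus--Kov\'acs--Peternell, Kebekus--Schnell, and Park.

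The proof rests on relative Nakano and Steenbrink vanishing theorems, which we establish over every regular $\QQ$-algebra with enough derivations. It follows that the $p$-th Du Bois complex of any $n$-dimensional rigid analytic space in characteristic zero has no cohomology in degrees above $n-p$. Guo proved this under a local compactifiability hypothesis and left the general case open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Fix a field $k$ of characteristic zero. We study differential forms on spaces $X$ of three kinds:
\begin{enumerate}[label=(\Roman*)]
\item Quasi-excellent $k$-schemes, with the K\"ahler differentials $\Omega_{X/k}$. Taking $k=\QQ$ covers every quasi-excellent scheme of equal characteristic zero.
\item Schemes of finite type over $k[[z_1,\dots,z_e]]$, with continuous differentials.
\item Rigid analytic spaces over $k$, when $k$ is complete for a nontrivial non-Archimedean valuation.
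\end{enumerate}
Such spaces occur as completions and generic limits of singularities, as generic fibers in mixed characteristic, and in $p$-adic Hodge theory. Their non-isolated singularities need not be algebraizable.

Over the complex numbers, the study of forms on singular spaces depends on two theorems:
\begin{enumerate}[label=(\arabic*)]
\item The extension theorem: if $X$ has rational singularities, then forms on the regular locus of $X$ have no poles on a resolution.
\item The relative Nakano and Steenbrink vanishing theorems.
\end{enumerate}
For (1), forms of small degree were treated by van Straten and Steenbrink \cite{vSS85} and by Flenner \cite{Fle88}. Greb, Kebekus, Kov\'acs, and Peternell \cite{GKKP11} treated klt varieties, and Kebekus and Schnell \cite{KS21} proved the theorem for complex spaces with rational singularities. The logarithmic version for normal Du Bois varieties is due to Graf and Kov\'acs \cite{GK14} for $1$-forms, to Kebekus and Schnell in the Cohen--Macaulay case, and to Park \cite{Par23} in general. For (2), see Nakano \cite{Nak74}, Steenbrink \cite{Ste85}, and \cite{GNAPGP88}.

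In the settings (I)--(III), vanishing and injectivity theorems for adjoint line bundles are known, by Boucksom--Favre--Jonsson \cite{BFJ16} and Musta\c{t}\u{a}--Nicaise \cite{MN15} over discrete valuation rings and by Murayama \cite{Mur21,Mur24} in general. These concern forms of top degree. In intermediate degrees, Guo \cite{Guo23} used perfectoid methods to prove Steenbrink vanishing for locally compactifiable rigid spaces over $p$-adic fields. The case of an arbitrary rigid space is raised there and left open. We know of no earlier proof of (1) or (2) in the generality of (I), (II), or (III).

\subsection{Main results}
We prove both (1) and (2). To treat the different sheaves of differentials together, we introduce \emph{differential structures} in Definition~\ref{def:structure}. Cases (I) and (II), and spectra of affinoid algebras, are examples.

\begin{alphthm}\label{thm:A}
Let $X$ be a normal quasi-excellent $\QQ$-scheme with a differential structure. Let $\pi\colon Y\to X$ be a resolution of singularities, let $\jmath\colon X_\reg\to X$ be the inclusion, and let $p\ge0$.
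\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(The extension theorem)} Suppose that $(R^{c-1}\pi_*\cO_Y)_x=0$ for every $x\in X$ such that $c=\dim\cO_{X,x}$ satisfies $2\le c\le p+1$. Then
\[ \pi_*\Omega^p_Y=\jmath_*\Omega^p_{X_\reg}. \]
\item \textup{(The logarithmic extension theorem)} Suppose that $X$ is Du Bois and that the exceptional locus $E$ of $\pi$ is a simple normal crossing divisor. Then
\[ \pi_*\Omega^p_Y(\log E)=\jmath_*\Omega^p_{X_\reg}. \]
\end{enumerate}
\end{alphthm}

The hypothesis of (i) holds for all $p$ when $X$ has rational singularities. It also holds when $X$ is regular in codimension $p+1$. Thus (i) generalizes both \cite{Fle88} and the theorem of Kebekus and Schnell on weakly rational singularities. We do not treat their finer result that extension in one degree implies extension in all lower degrees.

The vanishing theorems need differentials of finite rank. A \emph{differential base} is a regular $\QQ$-algebra with a finite projective module of differentials satisfying the Jacobian criterion (Examples~\ref{ex:structures}). Power series rings and Tate algebras are examples. We say that $f\colon Y\to X$ is an \emph{embedding away from $D\subseteq Y$} if there is a closed subset $Z\subseteq X$ such that $D=f^{-1}(Z)$ as sets and $f$ is a closed immersion over $X-Z$.

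\begin{alphthm}\label{thm:B}
Let $f\colon Y\to X$ be a projective morphism of schemes of finite type over a differential base. Suppose that $Y$ is regular and that $\Omega_Y$ has rank $n$. Let $D$ be a simple normal crossing divisor on $Y$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(The Nakano vanishing theorem)} If $\sL$ is an $f$-ample invertible sheaf, then
\[ R^qf_*\bigl(\Omega^p_Y(\log D)\otimes\sL\bigr)=0\qquad\text{for }p+q>n. \]
\item \textup{(The Steenbrink vanishing theorem)} If $f$ is an embedding away from $D$, then
\[ R^qf_*\bigl(\Omega^p_Y(\log D)(-D)\bigr)=0\qquad\text{for }p+q>n. \]
\end{enumerate}
\end{alphthm}

For rigid spaces we obtain the following. Here $\DB^p_X$ is the $p$-th Du Bois complex, which over a $p$-adic field is Guo's complex of \'eh differentials. Part (i) settles the case left open in \cite{Guo23}.

\begin{alphthm}\label{thm:C}
Let $X$ be a rigid analytic space as in \textup{(III)}.
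\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\dim X\le n$, then $\cH^q(\DB^p_X)=0$ for $p+q>n$.
\item Theorem~\ref{thm:B} holds for projective morphisms $Y\to X$ with $Y$ smooth of pure dimension $n$.
\item If $X$ is normal and $\pi\colon Y\to X$ is a projective resolution with $R^q\pi_*\cO_Y=0$ for $q>0$, then $\pi_*\Omega^p_Y$ is the reflexive hull of $\Omega^p_X$ for every $p$.
\end{enumerate}
\end{alphthm}

\subsection{Outline of the proofs}
We use N\'eron--Popescu desingularization to pass to varieties, a method familiar from Panin's work \cite{Pan03}. Approximation by varieties also underlies \cite{BFJ16,MN15,Mur21,Mur24}. The new difficulty is that continuous differentials are presented by \emph{derivatives} of the defining equations, and approximation does not respect derivatives. So a continuous form cannot simply be approximated.

Instead, we show in \S\ref{sect:models} that $Y$ is a transversal pullback of a smooth variety of larger dimension, and that the two cotangent bundles differ by a trivial bundle. Theorem~\ref{thm:B} follows by descending induction on $p$ (\S\ref{sect:vanishing}).

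For Theorem~\ref{thm:A}, we first show that poles are at worst logarithmic and then that residues vanish. This plan, and the use of Steenbrink vanishing in its first half, come from \cite{vSS85}. We formulate both halves as statements about sheaves on the closed fiber (\S\ref{sect:local}). On that fiber, an arbitrary differential structure can be compared with continuous differentials over a well-chosen coefficient field (\S\ref{sect:extension}). As in \cite{KS21}, Saito's decomposition theorem is an essential input. We use it once, in Lemma~\ref{lem:hodge}.

\subsection{Notation}
Schemes are Noetherian $\QQ$-schemes. A \emph{resolution} is a proper birational morphism from a regular scheme. We use resolution and principalization in the forms given in \cite{Hir64,Tem18}. A simple normal crossing (snc) divisor is written $D=\sum D_i$, where the \emph{components} $D_i$ are regular but possibly disconnected. We write $\kappa(x)$ for a residue field and $\FF$ for a Hodge filtration.

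\section{Preliminaries on differentials}

\subsection{Differential structures}
\begin{definition}\label{def:structure}
A \emph{differential structure} on a scheme $X$ is a flat quasi-coherent sheaf $\sN$ with a map $\sN\to\Omega_{X/\QQ}$ such that
\[ \sN\otimes\kappa(x)\longrightarrow\Omega_{\kappa(x)/\QQ} \]
is injective for every $x\in X$. We set $\Omega_X=\coker(\sN\to\Omega_{X/\QQ})$ and $\Omega^p_X=\bigwedge^p\Omega_X$.
\end{definition}

For an extension $\kappa\subseteq\kappa'$ of fields of characteristic zero, the map $\Omega_{\kappa/\QQ}\otimes\kappa'\to\Omega_{\kappa'/\QQ}$ is injective. Hence the pullback of a differential structure along any morphism is a differential structure. Schemes over $X$ always carry this pullback.

\begin{lemma}\label{lem:flat}
Let $u\colon M\to M'$ be a map of flat modules over a Noetherian ring $R$. If $u\otimes\kappa(\fp)$ is injective for every prime $\fp$, then $u$ is injective with flat cokernel.
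\end{lemma}
\begin{proof}
Since $M/\fp M\subseteq M\otimes\kappa(\fp)$, the map $u\otimes R/\fp$ is injective. By d\'evissage, $u\otimes P$ is injective for every finite $R$-module $P$.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $X$ have a differential structure. Then $\fm_x/\fm_x^2\to\Omega_X\otimes\kappa(x)$ is injective for every $x$. If $X$ is regular, then $\Omega_X$ is flat.
\end{lemma}
\begin{proof}
The first claim follows from the exact sequence
\begin{equation}\label{eq:conormal}
0\longrightarrow\fm_x/\fm_x^2\longrightarrow\Omega_{X/\QQ}\otimes\kappa(x)\longrightarrow\Omega_{\kappa(x)/\QQ}\longrightarrow0.
\end{equation}
Popescu's theorem \cite{Pop86} says that a regular ring containing a field of characteristic zero is a filtered colimit of smooth algebras over that field. So $\Omega_{X/\QQ}$ is flat when $X$ is regular, and Lemma~\ref{lem:flat} gives the second claim.
\end{proof}

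\begin{examples}\label{ex:structures}
(a) If $X$ is a $k$-scheme, then $\sN=\Omega_{k/\QQ}\otimes_k\cO_X$ gives $\Omega_X=\Omega_{X/k}$.

(b) A \emph{differential base} is a regular $\QQ$-algebra $A$ with a surjection $\Omega_{A/\QQ}\to\Omega_A$ onto a finite projective module, such that $\fp A_\fp/\fp^2A_\fp\to\Omega_A\otimes\kappa(\fp)$ is injective for every prime $\fp$. By \eqref{eq:conormal}, the kernel of the surjection is a differential structure. Localizations of $A$ and polynomial rings over $A$ are again differential bases.

(c) The ring $k[[z_1,\dots,z_e]]$ with $\Omega_A=\bigoplus A\,dz_i$ is a differential base, by Nagata's Jacobian criterion \cite[\S30]{Mat89}.

(d) So is the Tate algebra $k\langle z_1,\dots,z_e\rangle$. Indeed, $A/\fp$ is excellent and Jacobson, so it is regular at some maximal ideal $\fm$. There $\fp$ is generated by elements whose differentials are independent in $\Omega_A\otimes\kappa(\fm)=\fm/\fm^2$, hence in $\Omega_A\otimes\kappa(\fp)$.

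In (c) and (d), the induced sheaf $\Omega_X$ on a scheme of finite type over $A$ is the usual sheaf of continuous differentials.
\end{examples}

\subsection{Logarithmic forms}\label{sect:log}
Let $Y$ be regular with a differential structure, and let $D$ be an snc divisor whose components have local equations $t_1,\dots,t_s$. Locally we set
\begin{equation}\label{eq:log}
\Omega_Y(\log D)=\coker\bigl(\cO_Y^s\longrightarrow\Omega_Y\oplus\cO_Y^s\bigr),\qquad e_i\longmapsto(dt_i,-t_ie_i).
\end{equation}
The displayed map is injective on every fiber by Lemma~\ref{lem:basic}, so $\Omega_Y(\log D)$ is flat. It is therefore the sheaf of rational forms generated by $\Omega_Y$ and the $dt_i/t_i$, and the definition globalizes. Its exterior powers $\Omega^p_Y(\log D)$ are flat too. This has two consequences.
\begin{enumerate}[label=(\alph*)]
\item A rational section of $\Omega^p_Y(\log D)$ is regular if it is regular at all points of codimension one. To see this, tensor the sheaf with the exact sequence $0\to R\to\operatorname{Frac}R\to\bigoplus_{\operatorname{ht}\fp=1}\operatorname{Frac}R/R_\fp$ of a normal domain $R$.
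\item Contraction with the residue functional $\Omega_Y(\log D)|_{D_i}\to\cO_{D_i}$ assigns to a logarithmic $p$-form $\sigma$ a rational $(p-1)$-form $\Res_i\sigma$ on $D_i$. The form $\sigma$ lies in $\Omega^p_Y$ exactly when all its residues vanish. By (a), this can be checked at the generic points of $D$, where it is the usual residue sequence.
\end{enumerate}

\subsection{Results on varieties}
\begin{theorem}[Nakano, Steenbrink]\label{thm:classical}
Theorem~\ref{thm:B} holds for schemes of finite type over a field of characteristic zero, with K\"ahler differentials over that field.
\end{theorem}

We may take the field to be $\CC$. Part (i) for $D=0$ is Nakano's theorem for positive line bundles on weakly $1$-complete manifolds \cite{Nak74}, applied to preimages of small Stein open sets. The residue sequences then give (i) for all $D$. Part (ii) is \cite[Theorem 2]{Ste85}, applied to $Y\to f(Y)$.

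\begin{lemma}\label{lem:hodge}
Let $f\colon Y\to S$ be a projective morphism of smooth complex varieties, generically finite onto its image, with $\dim Y=c$. Let $s\in S$ be a closed point, and suppose that $F=f^{-1}(s)_{\mathrm{red}}$ is an snc divisor. Then every global section of $\Omega^{c-1}_Y(\log F)|_F$ has zero residues.
\end{lemma}
\begin{proof}
Put $T^p=\Omega^p_Y/\Omega^p_Y(\log F)(-F)$ and $Q^p=\Omega^p_Y(\log F)/\Omega^p_Y$. The sequence
\[ 0\longrightarrow T^{c-1}\longrightarrow\Omega^{c-1}_Y(\log F)|_F\longrightarrow Q^{c-1}\longrightarrow0 \]
is exact, so it suffices to show that its connecting map $\delta\colon H^0(Q^{c-1})\to H^1(T^{c-1})$ is injective. The complexes $T^\bullet$ and $Q^\bullet[-1]$ compute $H^*(F)$ and $H^*_F(Y)$ with their Hodge filtrations, and both spectral sequences degenerate at $E_1$ \cite{Del74,PS08}. Factoring $\delta$ through the cohomology of a smooth compactification of $Y$ identifies it with $\Gr_\FF^{c-1}$ of
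\[ \gamma\colon H^c_F(Y)\longrightarrow H^c(F). \]
By strictness, it is enough to prove that $\FF^{c-1}\ker\gamma=0$.

We use the following facts from \cite{Sai88,Sai90}, with filtered right $\mathscr{D}$-modules. There is a decomposition
\[ f_*\QQ^H_Y[c]\simeq\bigoplus_{l,Z}M_{l,Z}[-l], \]
where $M_{l,Z}$ is a pure Hodge module with strict support $Z$. We have $\bigoplus_Z\FF_{-c}M_{l,Z}=R^lf_*\omega_Y$. Relative hard Lefschetz gives $M_{-l,Z}\simeq M_{l,Z}(l)$ for $l\ge0$, and $\FF_a(M(l))=\FF_{a-l}M$. For a Hodge structure, $\FF_{-a}=\FF^a$.

Let $i$ be the inclusion of $s$. Then $\gamma$ is the sum of the maps $H^{-l}(i^!M_{l,Z})\to H^{-l}(i^*M_{l,Z})$. These are isomorphisms when $Z$ is a point. When $\dim Z>0$, the source vanishes unless $l\le-1$. Since $f$ is generically finite, $M_{l,Z}\ne0$ with $l\ne0$ forces $\dim Z<c$.

Suppose then that $l\le-1$ and $\dim Z<c$. Grauert--Riemenschneider vanishing gives $R^{-l}f_*\omega_Y=0$, so $\FF_{-c}M_{-l,Z}=0$. By relative hard Lefschetz,
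\[ \FF_{1-c}M_{l,Z}=\FF_{1-c+l}M_{-l,Z}=0. \]
The complex $i_*i^!M$ is the \v{C}ech complex of the localizations of $M$ along coordinate hyperplanes through $s$. Localization does not lower the first nonzero index of $\FF$. Hence $\FF^{c-1}H^{-l}(i^!M_{l,Z})=0$, as required.
\end{proof}

\subsection{Du Bois complexes}
The complexes $\DB^p_X$ are constructed for rigid spaces in \cite{Guo23} and \cite[Theorem 7.2.1]{Mur24}. The latter also constructs $\DB^0_X$ for finite-dimensional quasi-excellent schemes. A reduced scheme is \emph{Du Bois} if $\cO\to\DB^0$ is a quasi-isomorphism for each of its local rings.

We use three properties. The complex $\DB^p_X$ depends only on $X_{\mathrm{red}}$. It equals $\Omega^p_X$ for regular $X$. Finally, let $\DB^p_{X,Z}$ be the fiber of $\DB^p_X\to\DB^p_Z$. If $\pi\colon Y\to X$ is projective and is an isomorphism over $X-Z$, then $\DB^p_{X,Z}\simeq\RR\pi_*\DB^p_{Y,\pi^{-1}(Z)}$.

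If $Y$ is regular and $E=E_1+E'$ is snc, these properties give a triangle
$\DB^p_{Y,E}\to\DB^p_{Y,E'}\to\DB^p_{E_1,E_1\cap E'}$. By induction on the number of components, $\DB^p_{Y,E}=\Omega^p_Y(\log E)(-E)$. So when $\pi$ is a projective resolution that is an isomorphism over $X-Z$ and $E=\pi^{-1}(Z)_{\mathrm{red}}$ is snc, there is an exact triangle
\begin{equation}\label{eq:triangle}
\RR\pi_*\Omega^p_Y(\log E)(-E)\longrightarrow\DB^p_X\longrightarrow\DB^p_Z\xrightarrow{+1}.
\end{equation}

\section{Smooth models}\label{sect:models}

\subsection{Regular schemes as transversal pullbacks}
\begin{proposition}\label{prop:model}
Let $A$ be a local differential base, and let $k\subseteq A$ be a field whose elements have zero differential in $\Omega_A$. Let $f\colon Y\to\Spec A$ be projective, with $Y$ regular, and let $D$ be an snc divisor.

Then there are a local, essentially smooth $k$-algebra $B$, a local map $B\to A$, a projective morphism $f_B\colon Y_B\to\Spec B$ with $Y_B$ regular, and an snc divisor $D_B$, such that $Y$ and the components of $D$ are obtained by base change and the following hold.
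\begin{enumerate}[label=\textup{(\roman*)}]
\item For every vector bundle $\sE$ on $Y_B$, we have $\RR\Gamma(Y,\sE|_Y)\simeq\RR\Gamma(Y_B,\sE)\otimes^{\mathbf L}_BA$.
\item The map $\Omega_{B/k}\otimes_BA\to\Omega_A$ is surjective. If $K$ denotes its kernel, then
\[ 0\longrightarrow K\otimes_A\cO_Y\longrightarrow\Omega_{Y_B/k}(\log D_B)|_Y\longrightarrow\Omega_Y(\log D)\longrightarrow0 \]
is exact. The same holds for every union of components of $D$.
\item A given $f$-ample invertible sheaf comes from an $f_B$-ample one. If $f$ is an embedding away from $D$, then $f_B$ is an embedding away from $D_B$.
\end{enumerate}
\end{proposition}
\begin{proof}
\step{1}{Descending the equations.}
Embed $Y$ in $P=\PP^r_A$. Cover $Y$ by finitely many affine open sets $U\subseteq P$, on each of which $Y$ is defined by functions $g_1,\dots,g_h$ and $D_i$ is defined by one further function $t_i$. We can arrange that at every $y\in Y\cap U$, the $g_l$ and those $t_i$ that vanish at $y$ form part of a regular system of parameters of $\cO_{P,y}$.

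By Popescu's theorem, $A$ is a filtered colimit of local, essentially smooth $k$-algebras $B$ along local maps. By \cite[\S8]{EGAIV3}, for large $B$ the scheme $Y$, its divisors, the cover, and the equations descend to $P_B=\PP^r_B$, and (iii) holds. Since $\Omega_A$ is generated by finitely many differentials, $\Omega_{B/k}\otimes A\to\Omega_A$ is also surjective for large $B$.

\step{2}{$Y_B$ is regular and $D_B$ is snc.}
Let $w$ be a point of the closed fiber of $Y_B$. The closed fiber of $Y$ is obtained from it by a field extension, so some $y\in Y$ lies over $w$. The $g_l$ and the $t_i$ vanishing at $w$ have linearly independent images in $\fm_y/\fm_y^2$. They are therefore linearly independent in $\fm_w/\fm_w^2$. Since $P_B$ is regular, the claim holds at $w$. It holds everywhere because every point of $Y_B$ specializes into the closed fiber.

\step{3}{Proof of \textup{(i)} and \textup{(ii)}.}
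The Koszul complex of the $g_l$ is locally a $B$-flat resolution of $\cO_{Y_B}$, and its base change to $A$ resolves $\cO_Y$. So $Y_B$ and $A$ are Tor-independent over $B$, which gives (i).

The map $\Omega_{P_B/k}|_P\to\Omega_P$ is surjective with kernel $K\otimes\cO_P$. To obtain $\Omega_{Y_B/k}|_Y$ and $\Omega_Y$, we restrict to $Y$ and divide both sides by the $dg_l$. By Lemma~\ref{lem:basic}, the $dg_l$ span a subbundle of rank $h$ on both sides, so the kernel is unchanged. The same argument applied to \eqref{eq:log} gives the logarithmic statement.
\end{proof}

\section{Vanishing theorems}\label{sect:vanishing}

\subsection{The Nakano and Steenbrink vanishing theorems}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
The statement is local on $X$. Embedding $X$ in an affine space over the base and localizing, we may assume that $X=\Spec A$ for a local differential base $A$. Set $\sM=\sL$ in case (i) and $\sM=\cO_Y(-D)$ in case (ii).

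Apply Proposition~\ref{prop:model} with $k=\QQ$. Let $e$ be the rank of the free module $K$, and put $\sE=\Omega_{Y_B/\QQ}(\log D_B)|_Y$. The bundle $\Omega_{Y_B/\QQ}$ has rank $n+e$ along the closed fiber, hence everywhere. So $f_B$ is a localization of a projective morphism of finite type $\QQ$-schemes whose source is smooth of dimension $n+e$, and Theorem~\ref{thm:classical} applies to it. Derived tensor products preserve upper bounds on cohomological degree, so Proposition~\ref{prop:model}(i) gives
\begin{equation}\label{eq:upstairs}
H^q\bigl(Y,{\textstyle\bigwedge^a}\sE\otimes\sM\bigr)=0\qquad\text{for }a+q>n+e.
\end{equation}

We now use descending induction on $p$. The case $p>n$ is trivial. By Proposition~\ref{prop:model}(ii), there is an exact sequence
\[ 0\longrightarrow{\textstyle\bigwedge^e}K\otimes\Omega^p_Y(\log D)\longrightarrow{\textstyle\bigwedge^{p+e}}\sE\longrightarrow\sG\longrightarrow0, \]
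where $\sG$ has a filtration with quotients $\bigwedge^{e-i}K\otimes\Omega^{p+i}_Y(\log D)$ for $1\le i\le e$. Let $p+q>n$. Then $(p+i)+(q-1)>n$, so $H^{q-1}(Y,\sG\otimes\sM)=0$ by induction. Also $H^q(Y,\bigwedge^{p+e}\sE\otimes\sM)=0$ by \eqref{eq:upstairs}. Hence $H^q(Y,\Omega^p_Y(\log D)\otimes\sM)=0$.
\end{proof}

\section{Forms near the closed fiber}\label{sect:local}

\subsection{Conventions}\label{sect:conv}
In this section, $\kappa$ is a field of characteristic zero and $A=\kappa[[z_1,\dots,z_e]]$ carries its continuous differentials. We fix a projective morphism $f\colon Y\to\Spec A$ with $Y$ regular, which is an embedding away from an snc divisor $E$. We assume that the reduced closed fiber $F=\sum F_i$ is a union of components of $E$, of pure dimension $c-1\ge1$.

To distinguish them from the differentials in \S\ref{sect:extension}, we write $W^p$ for the continuous $p$-forms on $Y$. They form a de Rham complex $W^\bullet$. By Lemma~\ref{lem:basic} at the closed points, $W^1$ is locally free of rank $c$. By adjunction in $\PP^r_A$, the sheaf $W^c$ is dualizing. Local-global duality \cite[Theorem on p.~188]{Lip78} says that for a vector bundle $\sE$,
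\begin{equation}\label{eq:duality}
H^1_F(Y,\sE)\quad\text{is Matlis dual to}\quad H^{c-1}(Y,\sE^\vee\otimes W^c).
\end{equation}
For a union $D$ of components of $E$ that contains $F$, we put $C^\bullet_D=W^\bullet(\log D)(-D)$.

\subsection{Local vanishing}
The next lemma is a standard residue computation; compare \cite[\S2]{EV92}.

\begin{lemma}\label{lem:acyclic}
The complex $C^\bullet_D/C^\bullet_D(-mF)$ is acyclic for every $m\ge1$.
\end{lemma}
\begin{proof}
It suffices to treat $C^\bullet_D(-G)/C^\bullet_D(-G-F_i)$ for an effective divisor $G$ supported on $F$. Near a point of $F_i$, choose functions $t_1,\dots,t_c$ whose differentials form a basis of $W^1$, which include equations for the components of $D$ through the point, and such that $t_1$ defines $F_i$. Let $\iota$ be contraction with $t_1\partial/\partial t_1$. On the quotient complex, $d\iota+\iota d$ is multiplication by the multiplicity of $F_i$ in $D+G$. This multiplicity is a positive integer.
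\end{proof}

\begin{proposition}\label{prop:local}
We have $H^1_F(Y,W^j(\log D))=0$ for $j\le c-2$. If $H^{c-1}(Y,\cO_Y(-D))=0$, then the same holds for all $j$.
\end{proposition}
\begin{proof}
By \eqref{eq:duality}, the group in question is dual to $H^{c-1}(Y,C_D^{c-j})$. So it suffices to prove:
\begin{enumerate}[label=(\alph*)]
\item $H^{c-1}(Y,C^i_D)=0$ for $i\ge2$.
\item $d\colon H^{c-1}(Y,C^0_D)\to H^{c-1}(Y,C^1_D)$ is surjective.
\end{enumerate}
The cokernel of $C^i_E\subseteq C^i_D$ is supported on the components of $E$ not in $D$. These meet $F$ in dimension at most $c-2$, so the cokernel has no $H^{c-1}$. Thus $H^{c-1}(C^i_E)\to H^{c-1}(C^i_D)$ is surjective and commutes with $d$, and we may assume $D=E$. Then (a) follows from Theorem~\ref{thm:B}(ii).

For (b), Lemma~\ref{lem:acyclic} gives for each $m$ a spectral sequence with terms $H^q(C^i_E|_{mF})$ that converges to zero. The terms are finite-dimensional over $\kappa$, so inverse limits of them are exact. By the theorem on formal functions, we obtain a spectral sequence
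\[ E_1^{i,q}=H^q(Y,C^i_E)\Longrightarrow0. \]
By Theorem~\ref{thm:B}(ii), $E_1^{i,q}=0$ for $i+q>c$. Hence every differential leaving position $(1,c-1)$ vanishes. The only differential entering that position is the map in (b), which must therefore be surjective.
\end{proof}

The surjectivity argument in the next proof is that of Du Bois and Jarraud \cite{DBJ74}.

\begin{lemma}\label{lem:rational}
If $H^{c-1}(Y,\cO_Y)=0$, then $H^{c-1}(Y,\cO_Y(-F))=0$ and $H^0(F,W^c(\log F)|_F)=0$.
\end{lemma}
\begin{proof}
Coherent cohomology on $Y$ vanishes in degree $c$, so $H^{c-1}(F,\cO_F)=0$. The sheaf $W^c(\log F)|_F$ is the dualizing sheaf of $F$, which gives the second claim.

For the first, it suffices to show that $H^q(Y,\cO_Y)\to H^q(F,\cO_F)$ is surjective for all $q$. The complex $T^\bullet=W^\bullet/C^\bullet_F$ is the de Rham complex of the projective normal crossing scheme $F$ modulo torsion. Its Hodge spectral sequence degenerates \cite{Del74,PS08}, so $\mathbf H^q(T^\bullet)\to H^q(\cO_F)$ is surjective. By Lemma~\ref{lem:acyclic}, the map $W^\bullet/C^\bullet_F(-mF)\to T^\bullet$ is a quasi-isomorphism. The source has $\cO_{(m+1)F}$ in degree zero, so $H^q(\cO_{(m+1)F})\to H^q(\cO_F)$ is surjective. Now take the limit over $m$.
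\end{proof}

\subsection{Vanishing of residues}
\begin{proposition}\label{prop:residue}
Every global section of $W^{c-1}(\log F)|_F$ has zero residues.
\end{proposition}
\begin{proof}
We construct a variety with the same closed fiber and the same logarithmic cotangent bundle along it.

Apply Proposition~\ref{prop:model} to $(Y,E)$ with $k=\kappa$. The residue field of $B$ is $\kappa$, so $Y$ and $Y_B$ have the same closed fiber. Moreover,
\[ K\otimes_A\kappa=\ker\bigl(\fm_B/\fm_B^2\to\fm_A/\fm_A^2\bigr). \]
Choose $u_1,\dots,u_m\in\fm_B$ lifting a basis of this space. Set $B'=B/(u_1,\dots,u_m)$ and $Y'=Y_B\times_BB'$.

By Proposition~\ref{prop:model}(ii), the $du_l$ are linearly independent in $\Omega_{Y_B/\kappa}(\log E_B)$ at every point of the closed fiber. Hence $Y'$ is regular, $\Omega_{Y'/\kappa}$ has rank $c$, and $E'=E_B\cap Y'$ is snc. The morphism $Y'\to\Spec B'$ is an embedding away from $E'$. The regular divisor $F_{i,B}\cap Y'$ has dimension $c-1$ and its closed fiber is $F_i$, so it equals $F_i$. Therefore $F$ is the reduced closed fiber of $Y'$, and
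\[ W^1(\log F)|_F\simeq\frac{\Omega_{Y_B/\kappa}(\log F_B)|_F}{\langle du_1,\dots,du_m\rangle}\simeq\Omega_{Y'/\kappa}(\log F)|_F. \]
These isomorphisms respect the residue functionals.

The ring $B'$ is the local ring of a rational point on a smooth $\kappa$-variety. Spread $Y'$ out over a neighborhood of this point, descend to a finitely generated subfield of $\kappa$, and embed that subfield in $\CC$. Lemma~\ref{lem:hodge}, applied to each connected component, completes the proof.
\end{proof}

\section{Extension theorems}\label{sect:extension}

\subsection{Comparison on the closed fiber}
Let $(R,\fm,\kappa)$ be a local ring with a differential structure $\sN$, and put
\[ V=\coker(\sN\otimes\kappa\to\Omega_{\kappa/\QQ}). \]
This is a $\kappa$-vector space, possibly of infinite dimension. A coefficient field and minimal generators of $\fm$ present $\hat R$ as a quotient of $\kappa[[z_1,\dots,z_e]]$. For a regular projective $R$-scheme $Y$, we then write $W^p$ for the continuous $p$-forms on the regular scheme $\hat Y=Y\times_R\hat R$.

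\begin{lemma}\label{lem:compare}
The coefficient field can be chosen so that the following holds. For every regular projective $R$-scheme $Y$ with scheme-theoretic closed fiber $Y_0$, and every snc divisor $D$ on $Y$, there is an exact sequence
\[ 0\longrightarrow V\otimes_\kappa\cO_{Y_0}\longrightarrow\Omega_Y(\log D)|_{Y_0}\longrightarrow W^1(\log D)|_{Y_0}\longrightarrow0. \]
It is compatible with residue functionals and with restriction to regular closed subschemes transversal to $D$.
\end{lemma}
\begin{proof}
By \eqref{eq:conormal} and Definition~\ref{def:structure}, there is a retraction $r\colon\Omega_{R/\QQ}\otimes\kappa\to\fm/\fm^2$ that kills $\sN\otimes\kappa$. The ring map $a\mapsto a-r(da)$ induces a section $\kappa\to R/\fm^2$. Since $\kappa$ is formally smooth over $\QQ$, this section lifts to a coefficient field of $\hat R$.

For this choice, the fiber of the continuous differentials of $\hat R$ is $\fm/\fm^2$, and the natural map to it from $\Omega_{R/\QQ}\otimes\kappa$ is $r$. So $r$ induces a surjection $\Omega_R\otimes\kappa\to\fm/\fm^2$ with kernel $V$. This gives the exact sequence for $Y=\PP^N_R$ and $D=0$.

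Now embed a general $Y$ in $\PP^N_R$. Dividing by the differentials of its equations shows that the sequence for $D=0$ is right exact. For $y\in Y_0$, the composition
\[ V\otimes\kappa(y)\longrightarrow\Omega_Y\otimes\kappa(y)\longrightarrow\Omega_{\kappa(y)/\QQ}/(\sN\otimes\kappa(y)) \]
is injective. Lemma~\ref{lem:flat} therefore gives exactness on the left. The case of general $D$ follows from \eqref{eq:log} and the snake lemma. The compatibilities hold because all maps are the natural ones.
\end{proof}

Taking exterior powers, we obtain a finite increasing filtration $G_\bullet$ on $\Omega^p_Y(\log D)|_{Y_0}$ with
\begin{equation}\label{eq:filtration}
G_j/G_{j-1}={\textstyle\bigwedge^{p-j}}V\otimes_\kappa W^j(\log D)|_{Y_0}.
\end{equation}
Forms on a component $F_i$ of $D$ that lies in $Y_0$ are filtered in the same way, with $\Omega^j_{F_i/\kappa}$ in place of $W^j(\log D)$. The residue along $F_i$ sends $G_j$ into $G_{j-1}$. On the quotients \eqref{eq:filtration}, it induces the identity tensored with the residue.

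\subsection{Proof of Theorem~\ref{thm:A}}
Since $X$ is normal, $\pi$ is an isomorphism over all points of codimension at most one. By \S\ref{sect:log}(a), the left side of each asserted equality is contained in the right side.

For the converse, we may shrink $X$ and take $\sigma\in\Gamma(X_\reg,\Omega^p)$. Call a prime divisor on $Y$ \emph{bad} if at its generic point $\sigma$ does not lie in $\Omega^p_Y$ in case (i), or in $\Omega^p_Y(\log E)$ in case (ii). There are finitely many bad divisors. By \S\ref{sect:log}(a), we must show that there are none. Suppose otherwise.

\step{1}{Reduction to the setting of \S\ref{sect:conv}.}
Let $x$ be a generic point of the union of the images of the bad divisors. Replace $X$ by the spectrum of $(R,\fm,\kappa)=\cO_{X,x}$. Then $c=\dim R\ge2$, and every bad divisor lies over $x$.

By Chow's lemma, resolution, and principalization, there is a projective resolution dominating $Y$ with the following properties. It is an isomorphism outside a closed set $Z\ni x$ of codimension at least two, the reduced preimage of $Z$ is an snc divisor, and $\fm$ generates an invertible ideal. Replace $Y$ by this resolution and $E$ by the reduced preimage of $Z$. The groups $R^q\pi_*\cO_Y$ do not change \cite{CR15}, and the strict transform of a bad divisor is bad.

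The closed fiber $Y_0$ is now a Cartier divisor. Its reduction $F$ is a union of components of $E$, of pure dimension $c-1$. Put $D=F$ in case (i) and $D=E$ in case (ii). Then $\sigma$ is a section of $\sG=\Omega^p_Y(\log D)$ on $Y-F$. Choose a coefficient field as in Lemma~\ref{lem:compare}. The conventions of \S\ref{sect:conv} apply to $\hat Y$.

\step{2}{$H^1_F(\hat Y,W^j(\log D))=0$ for all $j\le p$.}
If $p\le c-2$, this is Proposition~\ref{prop:local}. Otherwise, by the same proposition, it suffices to show that $H^{c-1}(Y,\cO_Y(-D))=0$. In case (i), we have $c\le p+1$, so this follows from the hypothesis and Lemma~\ref{lem:rational}.

In case (ii), first note that $\cH^q(\DB^0_Z)=0$ for $q\ge\max\{\dim Z,1\}$. This follows from \eqref{eq:triangle} by induction on $\dim Z$, because the fibers of a resolution of $Z$ have dimension less than $\dim Z$ when $\dim Z>0$. Since $X$ is Du Bois, \eqref{eq:triangle} gives an exact sequence
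\[ H^{c-2}(X,\cO_X)\longrightarrow\mathbf H^{c-2}(Z,\DB^0_Z)\longrightarrow H^{c-1}(Y,\cO_Y(-E))\longrightarrow0. \]
If $c\ge3$, the middle term vanishes because $\dim Z\le c-2$. If $c=2$, the first map is the surjection $R\to\kappa$. In both cases the last term vanishes.

\step{3}{$\sigma$ has at worst logarithmic poles.}
The form $\sigma$ defines a section of $\sG(*F)/\sG$, where $*F$ allows poles of any order along $F$. This section is killed by a power of $\fm$. If it were nonzero, some multiple of it would be nonzero and killed by $\fm$. Since $\sG$ is flat and $\fm\cO_Y=\cO_Y(-Y_0)$, that multiple would be a nonzero section of $\sG(Y_0)|_{Y_0}$.

By \eqref{eq:filtration}, the sheaf $\sG(Y_0)|_{Y_0}$ is filtered by direct sums of copies of $W^j(\log D)(Y_0)|_{Y_0}$ with $j\le p$. By Step 2,
\[ H^0\bigl(Y_0,W^j(\log D)(Y_0)|_{Y_0}\bigr)\subseteq H^1_F(\hat Y,W^j(\log D))=0. \]
Hence $\sigma\in\Gamma(Y,\Omega^p_Y(\log D))$. This is a contradiction in case (ii), which is therefore proved.

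\step{4}{In case \textup{(i)}, $\sigma$ has no residues.}
By Step 3 and \S\ref{sect:log}(b), the existence of a bad divisor means that some $\Res_i\sigma$ is nonzero. Let $j$ be the least integer such that every $\Res_i\sigma$ lies in $G_{j-1}$. Then $1\le j\le\min\{p,c\}$.

Suppose that $j=c$. Then $p\ge c$, so the hypothesis applies at $x$. By Lemma~\ref{lem:rational}, the class of $\sigma|_F$ in $G_c/G_{c-1}$ vanishes. So all residues lie in $G_{c-2}$, contrary to the choice of $j$. Therefore $j\le c-1$.

Embed $Y$ in $\PP^N_R$, and let $Y^\flat$ be its intersection with $c-j-1$ general hyperplanes with rational coefficients. By Bertini's theorem for the strata of $E$ contained in $F$, the scheme $Y^\flat$ is regular and $E\cap Y^\flat$ is snc. So \S\ref{sect:conv} applies to the base change of $Y^\flat$ to $\hat R$, with $j+1$ in place of $c$. Put $F^\flat=F\cap Y^\flat$, which has dimension $j$.

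A nonzero rational $(j-1)$-form on $F_i$ over $\kappa$ remains nonzero on a general linear section of dimension $j$. Hence the residues of $\sigma|_{Y^\flat}$ all lie in $G_{j-1}$, but not all lie in $G_{j-2}$.

Consider the restriction $\tau\in H^0(F^\flat,\Omega^p_{Y^\flat}(\log F^\flat)|_{F^\flat})$ of $\sigma$. The continuous forms on $Y^\flat$ have top degree $j+1$, so $\tau\in G_{j+1}$. Its class in $G_{j+1}/G_j$ has zero residues. A section of $W^{j+1}(\log F^\flat)|_{F^\flat}$ is determined by its residues, so this class is zero and $\tau\in G_j$. The class of $\tau$ in
\[ H^0(G_j/G_{j-1})={\textstyle\bigwedge^{p-j}}V\otimes_\kappa H^0\bigl(F^\flat,W^j(\log F^\flat)|_{F^\flat}\bigr) \]
then has a nonzero residue. This contradicts Proposition~\ref{prop:residue}. \qed

\subsection{Rigid analytic spaces}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
All three statements are local. So we may assume that $X=\operatorname{Sp}R$, where $R$ is a quotient of a Tate algebra. The ring $R$ is excellent, and the Tate algebra is a differential base.

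By relative GAGA \cite{Kop74}, a projective $X$-space is the analytification of a projective $R$-scheme, compatibly with closed subspaces, coherent sheaves, and cohomology. The space is smooth exactly when the scheme is regular. The two sheaves of differentials correspond, because they have the same Jacobian presentation. Thus (ii) follows from Theorem~\ref{thm:B}. Statement (iii) follows from Theorem~\ref{thm:A}(i), since $\jmath_*\Omega^p_{(\Spec R)_\reg}$ is the reflexive hull of the coherent sheaf $\Omega^p_{\Spec R}$.

For (i), we may assume that $X$ is reduced, and we use induction on $\dim X$. If $X$ is smooth, there is nothing to prove. Otherwise, let $Z$ be the singular locus. Choose a projective resolution of $\Spec R$ that is an isomorphism outside $Z$ and for which the reduced preimage $E$ of $Z$ is snc, and analytify it. For $p+q>n$, the first term of \eqref{eq:triangle} has no cohomology in degree $q$, by (ii) applied to each connected component. The third term has none by induction. Hence $\cH^q(\DB^p_X)=0$.
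\end{proof}

\end{document}
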